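\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\title{Maximum Deviation of Polyspectral Estimators and\\ Simultaneous Confidence Bands for Higher-Order Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the maximum deviation of lag-window estimators of the bispectrum and of all higher-order cumulant spectra of a stationary time series. On any set of frequencies, the studentized maximum is approximated by that of a Gaussian field which does not depend on the process. On the whole frequency domain it has a Gumbel limit with explicit constants. This yields asymptotically exact simultaneous confidence bands. The process may be nonlinear and noncausal, and its higher-order cumulants need not be summable. For order $k$, truncation lag $T^a$ and geometrically decaying dependence, we show that the critical number of moments is $\max\{k,\,2k/(1+(k-1)a)\}$.
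\end{abstract}

\section{Introduction}

We study how to attach error bounds, valid at all frequencies at once, to an estimate of a higher-order spectrum. Fix an order $k\ge3$, put $d=k-1$, and let $X_1,\dots,X_T$ be observed from a strictly stationary real process. Write $c(h)=\cum(X_{h_1},\dots,X_{h_d},X_0)$ for $h\in\Z^d$. If these cumulants are summable, the polyspectrum of order $k$ is
\[
f_k(\omega)=(2\pi)^{-d}\sum_{h}c(h)e^{-ih\cdot\omega},\qquad\omega\in\TT^d=(\R/2\pi\Z)^d .
\]
Its lag-window estimator, with window $w$ and integer truncation lag $M=M_T$, is
\begin{equation}\label{est}
\widehat f_k(\omega)=(2\pi)^{-d}\sum_{h}w(h/M)\,\widehat c(h)\,e^{-ih\cdot\omega}.
\end{equation}
The sample cumulant $\widehat c(h)$ comes from the moment--cumulant polynomial
\[
\Phi(\mu)=\sum_{\mathcal P}(-1)^{|\mathcal P|-1}(|\mathcal P|-1)!\prod_{B\in\mathcal P}\mu_B ,
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. It is the value of $\Phi$ at $\mu_B=T^{-1}\sum_{t\in\Z}\prod_{j\in B}\check X_{t+h_j}$, with $h_k=0$ and $\check X_t=(X_t-\overline X)\mathbf 1\{1\le t\le T\}$.

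At a fixed frequency, \eqref{est} is well understood. Its variance is of order $M^d/T$ and it is asymptotically normal; see \cite{RV,BR,LR}, and \cite{BP} for flat-top windows. Tests of Gaussianity and linearity have been built on this theory \cite{SG,Hi}. Functionals of sample polyspectra are treated in \cite{Ke,GML}, and \cite{TZHW} gives risk bounds for tapered cumulant tensors computed from independent replicates.

The distribution of the maximum deviation, on the other hand, appears to be known only for second-order spectra. Woodroofe and Van Ness \cite{WV} obtained a Gumbel limit for linear processes on a grid of $O(M)$ frequencies. Liu and Wu \cite{LW} extended it to nonlinear causal processes, and \cite{WZ} treats vector series. Krei\ss, Leucht and Paparoditis \cite{KLP} proved a Gaussian approximation over all positive Fourier frequencies, assuming more than $16$ moments and polynomially decaying dependence. High-dimensional spectral density matrices are the subject of \cite{CJMS}. We know of no such limit theorem, and of no asymptotically exact simultaneous band, for any $k\ge3$, even for independent data. We give both for every $k$.

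Two obstacles have to be overcome. First, \eqref{est} is a polynomial of degree $k$ in the data with about $M^d$ degrees of freedom, so a union bound based on finitely many moments loses a power of $M$. Second, the classical variance calculation assumes summable cumulants up to order $2k$. We write \eqref{est} exactly as a mixture of empirical cumulants of short Fourier transforms, a form related to complex demodulation \cite{Br}. The supremum of a product is then bounded by a product of one-dimensional suprema, each costing only $\sqrt{\log M}$. The covariance follows from approximate normality of the short transforms. After this reduction we use blocking, a smoothed maximum and Lindeberg's method, the scheme applied to second-order lag-window estimators in \cite{KLP} and to high-dimensional means in \cite{CCK,ZW}.

Our assumptions are stated in Section 2. Section 3 gives the Gaussian approximation and shows that its moment condition is sharp. Section 4 contains the confidence bands and the Gumbel limit. All proofs are in Section 5.

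\section{Set up and Assumptions}

Let $X_t=\Psi(\dots,e_{t-1},e_t,e_{t+1},\dots)$ with $\Psi$ measurable and $(e_t)$ i.i.d. For a function $F$ of the $e_t$ and $I\subset\Z$, let $F^{(I)}$ be obtained by replacing $e_i$, $i\in I$, by independent copies. We use the two-sided form of the dependence measure of Wu \cite{Wu},
\[
\delta_p(j)=\|X_0-X_0^{(j)}\|_p,\qquad \Theta(x)=\sum_{|j|\ge x}\delta_p(j),
\]
and we abbreviate $L=\log M$ and $\rho_M=\Theta(M^{1/3})+M^{-1/6}$.

\medskip\noindent\textbf{Assumption 1:} $E|X_0|^p<\infty$, $\Theta(0)<\infty$, $M\to\infty$, and one of the following holds.
\begin{itemize}
\item[(a)] $2k<p\le3k$ and $\varepsilon_T:=L^{2k+7}\{\rho_M+(M/T)^{(p-2k)/(4k)}\}\to0$.
\item[(b)] $\delta_p(j)=O(\beta^{|j|})$ with $0<\beta<1$, $M\asymp T^a$ with $0<a<1$, and
\begin{equation}\label{crit}
p>\max\Big\{k,\ \frac{2k}{1+ad}\Big\}.
\end{equation}
\end{itemize}

The bound $p\le3k$ is no restriction, since $p$ can be lowered. Part (a) holds if $\Theta(x)=o((\log x)^{-2k-7})$ and $M\le T/(\log T)^A$ for a suitable $A=A(k,p)$. In particular $\delta_p(j)=O(|j|^{-1-\epsilon})$ suffices, and $M$ may grow arbitrarily slowly. As $f_k$ is not assumed to exist, we center at the smoothed polyspectrum
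\[
\widetilde f_k(\omega)=(2\pi)^{-d}\sum_hw(h/M)\,c(h)\,e^{-ih\cdot\omega}.
\]

\noindent\textbf{Assumption 2:} The ordinary spectral density $f$ is bounded away from zero.

\medskip
We put $g=2\pi f$. A frequency $\omega\in\TT^d$ is always completed by $\omega_k=-\omega_1-\dots-\omega_d$, and a lag $x\in\R^d$ by $x_k=0$. A permutation $\sigma$ of $\{1,\dots,k\}$ acts by $(\sigma\omega)_j=\omega_{\sigma(j)}$ and $(\sigma x)_j=x_{\sigma(j)}-x_{\sigma(k)}$, so that $\sigma h\cdot\sigma\omega=h\cdot\omega$.

\medskip\noindent\textbf{Assumption 3:} The window $w:\R^d\to\R$ is Lipschitz, vanishes outside $[-1,1]^d$, and satisfies $w(0)=1$ and $w(\pm\sigma x)=w(x)$ for all $\sigma$. Moreover $w(x)=\int e^{iu\cdot x}\nu(du)$ for a complex measure $\nu$ with $\int(1+|u|)^{1/4}|\nu|(du)<\infty$.

\medskip
An example is $w(x)=\prod_{i<j\le k}w_0(x_i-x_j)$, for any even Lipschitz $w_0$ supported in $[-1,1]$ with $w_0(0)=1$. Indeed, $(1+|u|)^{1/4}$ times the Fourier transform of $w_0$ is integrable by Plancherel's theorem and the Cauchy--Schwarz inequality. This covers the Bartlett, Parzen, Tukey--Hanning and trapezoidal windows.

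\section{Gaussian Approximation for Polyspectral Estimators}

Let $\eta_h$, $h\in\Z^d$, be i.i.d.\ standard normal and define
\begin{equation}\label{G}
G(\omega)=\frac1{\sqrt{k!\,M^d}}\sum_\sigma\sum_hw(h/M)\,\eta_h\,e^{-ih\cdot\sigma\omega}.
\end{equation}
Then $\overline{G(\omega)}=G(-\omega)$ and
\begin{equation}\label{covG}
E\,G(\omega)G(\omega')=\sum_\sigma R_M(\omega+\sigma\omega'),\qquad R_M(\omega)=M^{-d}\sum_hw^2(h/M)e^{-ih\cdot\omega}.
\end{equation}
We standardize by the positive functions $\varsigma$ and $v$ given by
\[
\varsigma(\omega)=(2\pi)^{-d}\prod_{j=1}^k\sqrt{g(\omega_j)},\qquad v(\omega)^2=E|G(\omega)|^2+|E\,G(\omega)^2| .
\]
The function $v$ is known, and $v^2=2\max_\phi\operatorname{Var}\Re(e^{i\phi}G)$. It corrects for the larger variance near symmetry sets such as $\{\omega_1=\omega_2\}$. Away from these sets $v^2$ is close to $\int w^2$. For nonempty $\Omega\subset\TT^d$ let
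\[
Z(\Omega)=\sqrt{\frac T{M^d}}\,\sup_{\omega\in\Omega}\frac{|\widehat f_k(\omega)-\widetilde f_k(\omega)|}{\varsigma(\omega)v(\omega)},\qquad
\zeta(\Omega)=\sup_{\omega\in\Omega}\frac{|G(\omega)|}{v(\omega)} .
\]
We write $d_K(U,U')=\sup_x|P(U\le x)-P(U'\le x)|$.

\begin{thm}\label{t1}
Let Assumptions 1--3 hold. Then, for some $\kappa>0$,
\[
\sup_{\Omega}d_K\big(Z(\Omega),\zeta(\Omega)\big)=
\begin{cases}O(\varepsilon_T^{1/7})&\text{under Assumption 1(a)},\\ O(T^{-\kappa})&\text{under Assumption 1(b)}.\end{cases}
\]
\end{thm}

The definition of $c(h)$ requires $k$ moments. The second term in \eqref{crit} cannot be lowered either.

\begin{proposition}\label{p1}
Let Assumption 3 hold, let $M\asymp T^a$ with $a>0$, and let $k\le p<2k/(1+ad)$. There is an i.i.d.\ sequence with $E|X_0|^p<\infty$ for which $d_K(Z(\TT^d),\zeta(\TT^d))\to1$.
\end{proposition}

\begin{remark}\leavevmode
\begin{itemize}
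\item[(i)] The set $\Omega$ may depend on $T$. It may be a point, a Fourier grid or the whole torus, including the submanifolds on which a proper subset of $\omega_1,\dots,\omega_k$ sums to zero. The theorem also allows $M^d>T$.
\item[(ii)] For the bispectrum with $M\asymp T^{1/4}$, the critical number of moments is four. The estimator then need not have a finite variance.
\item[(iii)] We do not claim that the error rates or the power of $L$ in $\varepsilon_T$ are optimal, and we do not treat equality in \eqref{crit}.
\end{itemize}
\end{remark}

\section{Confidence Bands for Higher-Order Spectra}

The only unknown part of the standardization is $f$. Let $\widehat f_2$ be the estimator \eqref{est} of order two, with the same $M$ and a window satisfying Assumption 3 for that order. Define $\widehat\varsigma$ and $\widehat Z(\Omega)$ by substituting $|\widehat f_2|$ for $f$ in $\varsigma$. The band is constructed as follows.

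\begin{description}
\item[Step 1.] Compute $\widehat f_k$, $\widehat\varsigma$ and, from \eqref{covG}, the function $v$.
\item[Step 2.] Find the $(1-\alpha)$-quantile $z_{1-\alpha}$ of $\zeta(\Omega)$. It does not involve the data and can be obtained by simulating \eqref{G}.
\item[Step 3.] For $\omega\in\Omega$ report the disc
\[
\mathcal B(\omega)=\Big\{z\in\mathbb C:\ |z-\widehat f_k(\omega)|\le z_{1-\alpha}\,\widehat\varsigma(\omega)v(\omega)\sqrt{M^d/T}\Big\}.
\]
\end{description}

\begin{thm}\label{t2}
Let Assumptions 1--3 hold and let $0<\alpha<1$. Uniformly in $\Omega$, we have $d_K(\widehat Z(\Omega),\zeta(\Omega))\to0$ and
\[
P\big(\widetilde f_k(\omega)\in\mathcal B(\omega)\text{ for all }\omega\in\Omega\big)\to1-\alpha .
\]
Both statements hold with $f_k$ in place of $\widetilde f_k$ if $f_k$ exists and
\begin{equation}\label{bias}
\sup|\widetilde f_k-f_k|=o\big(L^{-1}\sqrt{M^d/T}\big).
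\end{equation}
\end{thm}

On the whole torus the limit law is explicit. Let $\Lambda=\int xx^\top w^2(x)\,dx\big/\int w^2(x)\,dx$ and
\[
b_M=d\log M+\frac d2\log(4\pi d\log M)+\frac12\log\det\Lambda-\log(2\cdot k!).
\]

\begin{thm}\label{t3}
Under Assumptions 1--3, $P\big(\widehat Z(\TT^d)^2-b_M\le x\big)\to\exp(-e^{-x})$ for all $x\in\R$.
\end{thm}

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] Condition \eqref{bias} holds if $\sum_h|h|^s|c(h)|<\infty$, $|1-w(x)|\le C|x|^s$ and $TL^2=o(M^{d+2s})$. Under Assumption 1(b), approximation by finitely dependent sequences shows that $c(h)$ decays geometrically. Then \eqref{bias} holds for every $a$ if $w=1$ near the origin.
\item[(ii)] A Gaussian process has $\widetilde f_k=0$. Rejecting Gaussianity when $0\notin\mathcal B(\omega)$ for some $\omega\in\Omega=\TT^d$ therefore has asymptotic level $\alpha$. If $M^dL/T\to0$, the test is consistent against every process that satisfies our assumptions and has some $c(h)\ne0$, because $\sup|\widetilde f_k|\ge(2\pi)^{-d}|w(h/M)c(h)|$.
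\item[(iii)] Suppose that \eqref{bias} holds and that $\sup|\widetilde f_2-f|$ obeys the same bound. By \eqref{f2} below, the discs $\mathcal B(\omega)/\widehat\varsigma(\omega)$ then form an asymptotically exact band for $f_k/\varsigma$. This function has constant modulus for a linear process with i.i.d.\ innovations. Rejecting linearity when no function of constant modulus fits into the band has asymptotic level at most $\alpha$.
\end{itemize}
\end{remark}

\section{Auxiliary Lemmas and Proofs}

We take $T$ large and, without loss of generality, $EX_0=0$. Constants $C$ do not depend on $T$ or $\Omega$, and time intervals are sets of integers. For a random function $F$ put $\tn F_r=\|\sup|F|\|_r$. By a \emph{polynomial} we mean a trigonometric polynomial in at most $d$ variables, of degree at most $4M$ in each. Bernstein's inequality gives $\sup|\nabla F|\le CM\sup|F|$. Hence $\sup|F|$ is at most twice the maximum over a fixed grid of $O(M^d)$ points. In particular $\tn G_1\le C\sqrt L$.

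The first lemma combines the martingale method of \cite{Wu} with the smoothness of $\ell^s$ norms; compare \cite{Pi,Rio}.

\begin{lemma}\label{l1}
Let $F$ be a polynomial whose coefficients are functions of independent random elements $e_i$, $i\in\Z$. If $r>2$ and $\tn F_r<\infty$, then for $I\subset\Z$
\[
\tfrac12\tn{F-F^{(I)}}_r\le\tn{F-E[F\mid e_i,i\notin I]}_r\le C\sqrt L\Big(\sum_{i\in I}\tn{F-F^{(i)}}_r^2\Big)^{1/2}.
\]
For scalar $F$ the factor $\sqrt L$ can be omitted. For centered scalars $F,F'$ with finite variance, $|EFF'|\le\sum_i\|F-F^{(i)}\|_2\|F'-F'^{(i)}\|_2$.
\end{lemma}

\begin{proof}
The first inequality is the triangle inequality. For the second, condition on $e_i$, $i\notin I$, and reveal the other $e_i$ one at a time. The resulting martingale differences $\Delta_j$ are conditional expectations of the variables $F-F^{(i)}$. With $I=\Z$, their orthogonality gives the last assertion.

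Identify a polynomial with its real and imaginary parts on the grid, a vector in $\R^N$. For $s=\max(r,\log N)$ the norm $|\cdot|_s$ is equivalent to the supremum norm, with constants independent of $M$. The second derivative of $|x|_s^r$ in direction $y$ is at most $r(s-1)|x|_s^{r-2}|y|_s^2$. Write $\|\cdot\|$ for the norm of $L^r(\ell^s)$ and $\Sigma_j=\Delta_1+\dots+\Delta_j$. By convexity, $\|\Sigma_{j-1}+t\Delta_j\|\le\|\Sigma_J\|$ for $j\le J$ and $0\le t\le1$. Taylor's formula and H\"older's inequality give
\[
\|\Sigma_j\|^r-\|\Sigma_{j-1}\|^r\le rs\,\|\Sigma_J\|^{r-2}\|\Delta_j\|^2 .
\]
Summation yields $\|\Sigma_J\|^2\le rs\sum_j\|\Delta_j\|^2$, and we let $J\to\infty$. For scalars $N=2$.
\end{proof}

\begin{lemma}\label{l2}
Let $r>2$, let $A$ be a finite interval, and let $U_t$, $t\in A$, be centered polynomials as in Lemma \ref{l1} with $\tn{U_t-U_t^{(i)}}_r\le\vartheta(i-t)$. Then
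\[
\tn{\textstyle\sum_{t\in A}U_t}_r\le C\sqrt{L|A|}\,\sum_h\vartheta(h).
\]
If $J_j=(jl,(j+1)l]$ and $W_j=E[\sum_{t\in A\cap J_j}U_t\mid e_i,i\in J_j]$, then
\[
\tn{\textstyle\sum_{t\in A}U_t-\sum_jW_j}_r\le CL\sqrt{|A|+l}\,\sum_h\vartheta(h)\min\big(1,\sqrt{|h|/l}\big).
\]
For scalars the powers of $L$ can be omitted.
\end{lemma}

\begin{proof}
The first bound follows from Lemma \ref{l1} and Minkowski's inequality. For the second, put $F_j=\sum_{t\in A\cap J_j}U_t$, $F=\sum_jF_j$ and $Q=F-\sum_jW_j$. Resampling the block $J_j$ changes $Q$ only through $F_j-W_j$ and $F-F_j$. Apply Lemma \ref{l1} to $F_j$ with $I=\Z\setminus J_j$, and to $F-F_j$ with $I=J_j$. This gives
\[
\tn{Q-Q^{(J_j)}}_r^2\le CL\sum_{i\notin J_j}\Big(\sum_{t\in A\cap J_j}\vartheta(i-t)\Big)^2+CL\sum_{i\in J_j}\Big(\sum_{t\in A\setminus J_j}\vartheta(i-t)\Big)^2 .
\]
By Minkowski's inequality the sum over $j$ is at most $CL(\sum_h\vartheta(h)\sqrt{N_h})^2$. Here $N_h$ counts the $t\in A$ for which $t$ and $t+h$ lie in different blocks, so $N_h\le(|A|+2l)\min(1,|h|/l)$. Now apply Lemma \ref{l1} to $Q$, with the blocks as independent elements.
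\end{proof}

The next lemma is a version of the smoothing argument of \cite{CCK}.

\begin{lemma}\label{l3}
Let $Y$ be a centered Gaussian vector in $\R^N$ with $\max_j\operatorname{Var}Y_j\ge1/4$. Put $L_N=\log(2N)$ and let $0<\epsilon\le1$. Then
\begin{equation}\label{anti}
\sup_xP\big(\big||Y|_\infty-x\big|\le\epsilon\big)\le C\big(\sqrt{\epsilon L_N}+1/N\big).
\end{equation}
Let $W=\sum_jW_j$ be a finite sum of independent centered vectors whose covariance matrix differs entrywise from that of $Y$ by at most $\Delta$. If $E|U-|W|_\infty|+E|U'-|Y|_\infty|\le\Delta'$ and $2<q\le3$, then
\[
d_K(U,U')\le C\Big\{\sqrt{\epsilon L_N}+\frac1N+\epsilon^{-3}\Big(\Delta'+L_N\Delta+L_N^{7/2}\sum_jE|W_j|_\infty^q\Big)\Big\}.
\]
If $W$ is Gaussian, the sum over $j$ can be omitted.
\end{lemma}

\begin{proof}
Nazarov's inequality \cite[Theorem 1]{Naz} implies the following. The maximum of $N'$ centered jointly Gaussian variables with variances at least $s^2$ lies in a given interval of length $\delta$ with probability at most $\delta(\sqrt{2\log N'}+2)/s$.

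For \eqref{anti} we may assume $\epsilon\le1/4$. Let $Y'$ consist of the coordinates with variance at least $\epsilon$, and put $y=2\sqrt{\epsilon L_N}$. The probability that some other coordinate exceeds $y$ in modulus is at most $1/N$, and $P(|Y'|_\infty\le y)\le Cy$. Outside these events $|Y|_\infty=|Y'|_\infty$. Nazarov's inequality for $(Y',-Y')$ gives \eqref{anti}.

The function $(\epsilon/L_N)\log\sum_j2\cosh(L_Ny_j/\epsilon)$ lies between $|y|_\infty$ and $|y|_\infty+\epsilon$. Composing it with a smooth step gives a function $\varphi$ with $\mathbf 1\{|y|_\infty\le x\}\le\varphi(y)\le\mathbf 1\{|y|_\infty\le x+2\epsilon\}$. The absolute values of its partial derivatives of order $i=1,2,3$ sum to at most $CL_N^{i-1}\epsilon^{-i}$. Its second-order Taylor remainder at an increment $z$ is thus at most $CL_N^2\epsilon^{-3}|z|_\infty^q$.

Replace the $W_j$ one by one by independent centered Gaussian vectors $W_j'$ with the same covariances, and use $E|W_j'|_\infty^q\le CL_N^{3/2}E|W_j|_\infty^q$. Gaussian interpolation between $\sum_jW_j'$ and $Y$ changes $E\varphi$ by at most $CL_N\epsilon^{-2}\Delta$. For Gaussian $W$ only this last step is needed. Markov's inequality and \eqref{anti} finish the proof.
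\end{proof}

For an interval $A$ with $|A|\le4M$ define the short Fourier transform
\[
\xi_A(\lambda)=M^{-1/2}\sum_{t\in A}X_te^{-it\lambda}.
\]
Let $\xi_A^0$ be the same transform of standard Gaussian white noise.

\begin{lemma}\label{l4}
Under Assumptions 1--3, uniformly in all arguments:
\begin{itemize}
\item[(i)] $|g(\lambda+u/M)-g(\lambda)|\le C\rho_M(1+|u|)^{1/4}$;
\item[(ii)] $E\,\xi_A(\lambda)\xi_{A'}(\lambda')=\sqrt{g(\lambda)g(\lambda')}\,E\,\xi^0_A(\lambda)\xi^0_{A'}(\lambda')+O(\rho_M)$;
\item[(iii)] $C^{-1}\le v\le C$, and $v$ is Lipschitz with constant $CM$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{l1} the autocovariances satisfy $|\gamma(h)|\le\sum_i\delta_p(i)\delta_p(i-h)$. Hence $\sum_{|h|\ge2x}|\gamma(h)|\le C\Theta(x)$, and
\[
\sum_h|\gamma(h)|\min(1,|hu|/M)\le C\{\Theta(M^{1/3})+\min(1,|u|M^{-2/3})\}\le C\rho_M(1+|u|)^{1/4}.
\]
This proves (i). The left side of (ii) equals
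\[
M^{-1}\sum_h\gamma(h)e^{-ih\lambda'}\sum_{t\in A,\ t+h\in A'}e^{-it(\lambda+\lambda')}.
\]
The inner sum differs from its value at $h=0$ by at most $C\min(|h|,M)$. So (ii) holds with $g(\lambda')$ in place of the square root, and by symmetry also with $g(\lambda)$. The square root lies between these two numbers.

For (iii), choose $s>0$ with $2w^2(x)\ge K(x):=\prod_{j\le d}(1-|x_j|/s)_+$. Since $K$ is positive definite, all cross terms in the next display are nonnegative, and
\[
v(\omega)^2\ge E|G(\omega)|^2\ge\frac1{2k!M^d}\sum_hK(h/M)\Big|\sum_\sigma e^{-ih\cdot\sigma\omega}\Big|^2\ge\frac1{2M^d}\sum_hK(h/M)\ge C^{-1}.
\]
The other claims follow from $|R_M|\le C$ and $|\nabla R_M|\le CM$.
\end{proof}

We now isolate the properties that the main argument uses. Let $I_b=(bM,(b+1)M]$, $2k<r\le3k$, $D\ge1$ and $\rho_M\le\rho\le1$. Consider a centered process of the form in Section 2, with $\Psi$ allowed to depend on $T$. We call it \emph{$(r,D,\rho)$-regular} if its short transforms satisfy the conditions below, in which $g$ always belongs to the original process.
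\begin{itemize}
\item[(R1)] $\tn{\xi_A}_r\le D$.
\item[(R2)] $\sum_{|b|\ge5}\theta(b)\le D\rho$, where $\theta(b)=\max_{A\subset(0,4M]}\tn{\xi_A-\xi_A^{(I_b)}}_r$.
\item[(R3)] For $2\le j\le2k$, every joint cumulant of $j$ variables $\xi_{A_i}(\lambda_i)$ differs by at most $D^j\rho$ from that of the variables $\sqrt{g(\lambda_i)}\,\xi^0_{A_i}(\lambda_i)$.
\end{itemize}
Conditions (R1) and (R2) imply $\sum_b\theta(b)\le CD$.

\begin{lemma}\label{l5}
Under Assumption 1(a), $X$ is $(p,C\sqrt L,\rho_M)$-regular. Under Assumption 1(b) there are $r$, $\kappa>0$ and an $(r,CL^3,T^{-\kappa})$-regular process $X'$ with the following property. Outside an event of probability $O(T^{-\kappa})$, replacing $X$ by $X'$ changes $\sqrt{T/M^{j-1}}(\widehat f_j-\widetilde f_j)$ by at most $T^{-\kappa}$ in supremum norm, for $j=2$ and $j=k$.
\end{lemma}

\begin{proof}
(a) Lemma \ref{l2} with $\vartheta=M^{-1/2}\delta_p$ gives (R1), and also $\|\xi_A(\lambda)\|_p\le C\sqrt{|A|/M}$. Lemma \ref{l1} gives
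\[
\theta(b)\le C\sqrt L\sum_{(b-4)M<h<(b+1)M}\delta_p(h),
\]
and (R2) follows. For $j=2$, (R3) is Lemma \ref{l4}(ii). For $j\ge3$ the Gaussian cumulant is zero, and we use the scalar form of Lemma \ref{l2} with $l=\lceil M^{2/3}\rceil$. It approximates each $\xi_{A_i}(\lambda_i)$, within $C\rho_M$ in $L^p$, by a sum of $O(M/l)$ terms of norm $O(\sqrt{l/M})$. Terms from different blocks are independent. The cumulant is therefore $O(\rho_M+(l/M)^{j/2-1})=O(\rho_M)$.

(b) We combine finite dependence with truncation, as is done for second-order spectra in \cite{LW}. We may assume $p\le2k$. Put $m=\lceil\log^2T\rceil$ and $X_t^m=E[X_t\mid e_{t-m},\dots,e_{t+m}]$. By Lemma \ref{l1}, $\|X_0-X_0^m\|_p\le C\beta^m$, which is smaller than any power of $T$. Let $X'_t$ be $X_t^m$ clipped at $\pm\tau$ and then centered, where $\tau=T^{1/p+\eta}$. We have
\begin{equation}\label{clip}
M^{1-r/2}E|X_0'|^r\le CM^{1-r/2}\tau^{r-p}.
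\end{equation}
At $r=2k$ and $\eta=0$ the exponent of $T$ on the right is $2k/p-1-ad<0$. Fix $r\in(2k,3k]$ and $\eta>0$ for which it is still negative.

To prove (R1), split $A$ into $2m+1$ residue classes, each consisting of independent variables. Symmetrize and apply Lemma \ref{l1} to the random signs. The contribution of one class is then at most $C\sqrt{L/M}\,\|\sum X_t'^2\|_{r/2}^{1/2}$. By Rosenthal's inequality and \eqref{clip},
\[
\|{\textstyle\sum X_t'^2}\|_{r/2}\le C\{M+(ME|X_0'|^r)^{2/r}\}\le CM .
\]
Thus $\tn{\xi_A}_r\le Cm\sqrt L$. Condition (R2) holds because $\theta(b)=0$ for $|b|\ge5$.

A cumulant of order $j\ge3$ in (R3) is at most $Cm^{j-1}M^{1-j/2}E|X_0'|^j$, by finite dependence. Interpolation between the second moment and \eqref{clip} bounds it by a negative power of $T$. For $j=2$ we use Lemma \ref{l4}(ii). The autocovariance sequences of $X$ and $X'$ differ in $\ell^1$ by at most $Cm\|X_0-X_0'\|_2+C\Theta(m)$, which is again bounded by a negative power of $T$.

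It remains to compare the estimators. By H\"older's inequality, replacing $X$ by $X^m$ changes each cumulant, and each sample cumulant in $L^1$, by $O(\beta^m)$. With probability $1-O(T^{-p\eta})$ none of $X_1^m,\dots,X_T^m$ is clipped, and then $X^m$ and $X'$ give the same $\widehat f_j$. Their cumulants of order $j$ vanish outside $O(m^{j-1})$ lags. With $1/s=1-(j-1)/p$, at each lag they differ by at most
\[
C\big\|X_0^m\mathbf 1\{|X_0^m|>\tau\}\big\|_s\le C\tau^{1-p/s}=C\tau^{j-p}.
\]
So the normalized difference of the centerings is $O(m^{j-1}T^{j/p-(1+a(j-1))/2})$. The exponent is negative by \eqref{crit}, since $2j/(1+a(j-1))$ increases with $j$. Taking $\kappa$ small enough completes the proof.
\end{proof}

For variables $Y_1,\dots,Y_k$ with moments $\mu_B=E\prod_{j\in B}Y_j$, put
\[
\wick{Y_1\cdots Y_k}=\sum_{B\neq\emptyset}\frac{\partial\Phi}{\partial\mu_B}(\mu)\Big(\prod_{j\in B}Y_j-\mu_B\Big).
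\]
Since $\Phi(\mu)$ is the coefficient of $z_1\cdots z_k$ in the formal series $\log Ee^{z\cdot Y}$, this is the corresponding coefficient in $e^{z\cdot Y}/Ee^{z\cdot Y}$. It is thus the usual Wick product. It is multilinear, and for centered jointly Gaussian variables
\begin{equation}\label{wick}
E\big[\wick{Y_1\cdots Y_k}\ \wick{Y_1'\cdots Y_k'}\big]=\sum_\sigma\prod_jEY_jY'_{\sigma(j)} .
\end{equation}
Let $A_1=\dots=A_d=(0,3M]$, $A_k=(M,2M]$ and $n=\lfloor T/M\rfloor$. For $\lambda,\omega\in\TT^d$ define
\begin{gather*}
\xi_{t,j}(\lambda)=M^{-1/2}\sum_{s\in A_j}X_{t+s}e^{-is\lambda_j}=e^{it\lambda_j}\xi_{t+A_j}(\lambda_j),\\
V_b(\omega)=\frac1{(2\pi)^dM}\sum_{t\in I_b}\int\wick{\xi_{t,1}\cdots\xi_{t,k}}(\omega-u/M)\,\nu(du),\qquad S=\frac1{\sqrt n}\sum_{b=0}^{n-1}V_b .
\end{gather*}

\begin{lemma}\label{l6}
Let $X$ be $(r,D,\rho)$-regular and put $q=r/k$. Then
\begin{itemize}
\item[(i)] $\tn{V_b}_q\le CD^k$, $\tn{V_b-V_b^{(I_{b'})}}_q\le CD^{k-1}\theta(b'-b)$ and $\tn S_q\le CD^k\sqrt L$;
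\item[(ii)] $\tn{\sqrt{T/M^d}(\widehat f_k-\widetilde f_k)-S}_q\le CD^kL/\sqrt n$;
\item[(iii)] $|E\,S(\omega)S(\omega')-\varsigma(\omega)\varsigma(\omega')E\,G(\omega)G(\omega')|\le CD^{2k}(\rho+1/n)$ for all $\omega,\omega'$.
\end{itemize}
The same bounds hold with $k$ replaced by $2$.
\end{lemma}

\begin{proof}
The argument uses only $k\ge2$ and $r>2k$.

(i) We have $|\partial\Phi/\partial\mu_B|\le CD^{k-|B|}$ at the moments of the $\xi_{t,j}$. The first two bounds follow from H\"older's inequality, exchanging one factor at a time in the second. The third follows from Lemma \ref{l2}, with the blocks $I_b$ as independent elements.

(ii) For $s\in A_1\times\dots\times A_k$ put $h_j=s_j-s_k$. Every $h\in[-M,M]^d$ arises from exactly $M$ such $s$, and $h\cdot\lambda=\sum_{j\le k}s_j\lambda_j$. Define $\check\xi_{t,j}$ from $\check X$, and put
\[
\widehat\mu_B=\frac1T\sum_{t\in\Z}\prod_{j\in B}\check\xi_{t,j},\qquad
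\overline\mu_B=\frac1{nM}\sum_{t=1}^{nM}\prod_{j\in B}\xi_{t,j},\qquad\mu_B=E\overline\mu_B .
\]
The sample moments defining $\widehat c$ are invariant under a common shift of the lags. Multilinearity and the Fourier representation of $w$ therefore give the exact identity
\begin{equation}\label{id}
\sqrt{\frac T{M^d}}\,(\widehat f_k-\widetilde f_k)(\omega)=\frac{\sqrt{T/M}}{(2\pi)^d}\int\big[\Phi(\widehat\mu)-\Phi(\mu)\big](\omega-u/M)\,\nu(du).
\end{equation}

Let $y_j=\overline X\,M^{-1/2}\sum_{s\in A_j}e^{-is\lambda_j}$, and define $\mu_B^*$ like $\overline\mu_B$ with $\xi_{t,j}-y_j$ in place of $\xi_{t,j}$. Cumulants of order at least two are translation invariant, so $\Phi(\mu^*)=\Phi(\overline\mu)$. By (R1) and the triangle inequality, $\sqrt M\|\overline X\|_r\le CD$. Hence $\tn{y_j}_r$ and $\tn{\check\xi_{t,j}}_r$ are at most $CD$.

We have $\check\xi_{t,j}=\xi_{t,j}-y_j$ for $0\le t\le T-3M$. Only $O(M)$ other values of $t$ contribute to $\widehat\mu_B$ or $\mu_B^*$. Thus $\tn{\widehat\mu_B-\mu_B^*}_{r/|B|}\le CD^{|B|}/n$, and H\"older's inequality gives
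\[
\tn{\Phi(\widehat\mu)-\Phi(\overline\mu)}_q\le CD^k/n .
\]
As in (i), $\tn{\overline\mu_B-\mu_B}_{r/|B|}\le CD^{|B|}\min(1,\sqrt{L/n})$. Expand $\Phi(\overline\mu)$ around $\mu$. The linear term is $(nM)^{-1}\sum_{t=1}^{nM}\wick{\xi_{t,1}\cdots\xi_{t,k}}$. Each higher-order term contains at least two differences $\overline\mu_B-\mu_B$, so its norm is at most $CD^kL/n$. Hence \eqref{id} equals $\sqrt{T/(nM)}\,S$ up to the stated error, and $T/(nM)=1+O(1/n)$.

(iii) By stationarity, $E\,S(\omega)S(\omega')=\sum_{|b|<n}(1-|b|/n)E\,V_0(\omega)V_b(\omega')$. By (i), (R2) and the covariance bound of Lemma \ref{l1}, the terms with $|b|\ge10$ contribute at most
\[
CD^{2k-2}\sum_{|b|\ge10}\sum_{b'}\theta(b')\theta(b'-b)\le CD^{2k}\rho .
\]
In the other terms, dropping $|b|/n$ costs $CD^{2k}/n$.

The expectation of a product of two Wick products is a fixed polynomial in joint cumulants, and each monomial uses each of the $2k$ variables once. By (R3) we may therefore replace every $\xi_A(\lambda_j)$ by $\sqrt{g(\lambda_j)}\,\xi_A^0(\lambda_j)$, at cost $CD^{2k}\rho$. Here $\lambda=\omega-u/M$. By Lemma \ref{l4}(i) and Assumptions 2 and 3, replacing $g(\lambda_j)$ by $g(\omega_j)$ costs a further $C\rho$. The same applies to $\omega'$.

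We are left with $(2\pi)^{2d}\varsigma(\omega)\varsigma(\omega')\sum_{b\in\Z}E\,V_0^0(\omega)V_b^0(\omega')$, in which the terms with $|b|\ge10$ vanish. Here $V_b^0$ is computed from white noise $X^0$:
\[
(2\pi)^dV_b^0(\omega)=M^{-1-k/2}\sum_{t\in I_b}\sum_sw(h/M)e^{-ih\cdot\omega}\,\wick{X^0_{t+s_1}\cdots X^0_{t+s_k}} .
\]
Fix $t,s,s'$. By \eqref{wick}, the covariances of the Wick products at $(t,s)$ and $(t',s')$ sum over $t'\in\Z$ to $\sum_\sigma\mathbf 1\{h=\sigma h'\}$. Consequently
\[
(2\pi)^{2d}\sum_bE\,V_0^0(\omega)V_b^0(\omega')=M^{-d}\sum_\sigma\sum_hw^2(h/M)e^{-ih\cdot(\omega+\sigma\omega')},
\]
which is \eqref{covG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose first that $X$ is $(r,D,\rho)$-regular, and put $q=r/k$ and $\chi=\rho+n^{-(q-2)/4}$. Apply Lemma \ref{l2} to the summands $V_b/\sqrt n$, with the blocks $I_b$ as independent elements and $l=\lceil\sqrt n\rceil$. By Lemma \ref{l6}(i) and (R2), we obtain $O(\sqrt n)$ independent centered polynomials $W_j$ with $\tn{W_j}_q\le CD^k\sqrt L\,n^{-1/4}$. Their sum $W$ satisfies
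\begin{equation}\label{blocks}
\tn{S-W}_q\le CD^kL\chi,\qquad\text{and}\qquad\sum_j\tn{W_j}_q^q\le CD^{3k}L^{3/2}\chi .
\end{equation}
At each frequency, $S$ and $W$ have $L^2$ norm at most $CD^k\sqrt L$. So Lemma \ref{l6}(iii) holds for $W$ with error $CD^{2k}L^2\chi$. Since $\overline{W(\omega)}=W(-\omega)$ and $\varsigma$ is even, this controls all covariances of real and imaginary parts.

Divide $\TT^d$ into $M^{2d}$ equal cubes, and select a point of $\Omega$ in each cube that meets $\Omega$. For a function $F$, let $[F]$ be the vector with entries $\Re(e^{2\pi ij/M}F(\omega))/v(\omega)$, where $1\le j\le M$ and $\omega$ is a selected point. Its dimension $N$ lies between $M$ and $M^{2d+1}$, and some entry of $[G]$ has variance at least $1/4$. Bernstein's inequality and Lemma \ref{l4} give
\begin{equation}\label{disc}
E\big|\zeta(\Omega)-|[G]|_\infty\big|\le\frac{C\sqrt L}M,\qquad
\Big|\sup_\Omega\frac{|S|}{\varsigma v}-|[S/\varsigma]|_\infty\Big|\le C\rho\sup|S| .
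\end{equation}

Apply Lemma \ref{l3} to the vectors $[W_j/\varsigma]$ and $[G]$, with $U=Z(\Omega)$ and $U'=\zeta(\Omega)$. By Lemma \ref{l6}, \eqref{blocks} and \eqref{disc}, we can take $\Delta'=CD^kL\chi$ and $\Delta=CD^{2k}L^2\chi$. Hence
\[
d_K(Z(\Omega),\zeta(\Omega))\le C\big(\sqrt{\epsilon L}+M^{-1}+\epsilon^{-3}D^{3k}L^5\chi\big).
\]
Put $x=(D^{3k}L^8\chi)^{1/7}$. If $x\le1$, the choice $\epsilon=x^2/L$ gives $d_K\le Cx$, and otherwise this bound is trivial. Under Assumption 1(a), Lemma \ref{l5} gives $x\le C\varepsilon_T^{1/7}$.

From \eqref{anti}, \eqref{disc} and Markov's inequality, with $\epsilon$ increased to $M^{-2/3}$ if necessary, we also get
\begin{equation}\label{AC}
\sup_xP(|\zeta(\Omega)-x|\le\epsilon)\le C\sqrt L\,\big(\sqrt\epsilon+M^{-1/3}\big).
\end{equation}
Under Assumption 1(b) we apply the bound for regular processes to $X'$, for which $x$ is bounded by a negative power of $T$. Lemma \ref{l5} and \eqref{AC} transfer the result to $X$.
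\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Choose $p<p'<2k/(1+ad)$ and let $P(X_0>x)=x^{-p'}$ for $x\ge1$. The variable $\widehat c(0)$ is the $k$th raw sample moment plus a polynomial in the lower ones. By the Marcinkiewicz--Zygmund law, the lower moments have errors $o_P(T^{k/p'-1})$. Therefore $T^{1-k/p'}(\widehat c(0)-c(0))$ converges to a nondegenerate stable law of index $p'/k\in(1,2)$, which has no atom at zero. Since $\int_{\TT^d}(\widehat f_k-\widetilde f_k)=\widehat c(0)-c(0)$,
\[
Z(\TT^d)\ge C^{-1}\,T^{k/p'-(1+ad)/2}\cdot T^{1-k/p'}|\widehat c(0)-c(0)| .
\]
The first exponent is positive, whereas $\zeta(\TT^d)=O_P(\sqrt L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Lemmas \ref{l5} and \ref{l6}, applied at order two, give
\begin{equation}\label{f2}
\sup|\widehat f_2-\widetilde f_2|=O_P\big(L^7\sqrt{M/T}\big).
\end{equation}
If $\nu_0$ is the measure representing the second-order window, then $\widetilde f_2(\omega)=\int f(\omega-u/M)\nu_0(du)$. So $\sup|\widetilde f_2-f|\le C\rho_M$ by Lemma \ref{l4}(i). Assumptions 1 and 2 now yield $\sup|\varsigma/\widehat\varsigma-1|=o_P(L^{-2})$.

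By Theorem \ref{t1}, $Z(\TT^d)=O_P(\sqrt L)$. Hence $\sup_\Omega|\widehat Z(\Omega)-Z(\Omega)|=o_P(1/L)$. Under \eqref{bias}, changing the centering also costs $o_P(1/L)$. By \eqref{AC}, such perturbations are negligible in $d_K$, and $P(\zeta(\Omega)\le z_{1-\alpha})\to1-\alpha$ uniformly in $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t2} it suffices to treat $\zeta(\TT^d)$. Put
\[
y=b_M+x,\qquad\ell=\exp(L^{3/4}),\qquad\psi(y)=\sqrt{\det\Lambda}\,(y/\pi)^{d/2}e^{-y}.
\]

\emph{Reduction to separated cubes.} For $k\ge3$ the $2\cdot k!$ maps $\omega\mapsto\pm\sigma\omega$ are distinct. They form a group that preserves volume and $|G|/v$, and each map other than the identity fixes only a null set. Represent $\TT^d$ by $[0,2\pi)^d$. Let $\mathcal D$ be the interior of the set of points that are lexicographically smaller than their images under all the non-identity maps. The maps are piecewise affine, so the boundary of $\mathcal D$ lies in finitely many hyperplanes. The images of $\mathcal D$ are disjoint and their closures cover $\TT^d$. Hence $\vol\mathcal D=(2\pi)^d/(2\cdot k!)$ and $\zeta(\TT^d)=\zeta(\mathcal D)$.

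Tile $\R^d$ by cubes of side $\ell^2/M$. Keep the cubes contained in $\mathcal D$, and remove from each a margin of width $\ell/M$. This leaves $(1+o(1))M^d\ell^{-2d}\vol\mathcal D$ cubes. The rest of $\mathcal D$ is covered by $O(M^d/\ell)$ cubes of side $1/M$. On each of these small cubes $E\sup|G|/v\le C$, by Dudley's bound and $\|G(\omega)-G(\omega')\|_2\le CM|\omega-\omega'|$. The variables $\Re(e^{i\phi}G)/v$ have variance at most $1/2$. By the Borell--TIS inequality, the probability that $|G|^2/v^2>y$ somewhere on the rest of $\mathcal D$ is at most
\[
CM^d\ell^{-1}e^{-(\sqrt y-C)^2}\le\ell^{-1}e^{C\sqrt L}\to0 .
\]

\emph{Comparison with independent stationary fields.} Let $R(z)=\int w^2(s)e^{-is\cdot z}ds$, a real function. Let $H$ be the smooth centered complex Gaussian field on $\R^d$ with $E\,H(z)\overline{H(z')}=R(z-z')/R(0)$ and $E\,H(z)H(z')=0$.

Summation by parts gives $|R_M(\omega)|\le C/(M\operatorname{dist}(\omega,0))$. Approximation of the integral by a Riemann sum gives $R_M(z/M)=R(z)+O((1+|z|)/M)$. If $\omega,\omega'$ lie in the retained cubes, each of $\omega\pm\sigma\omega'$ is at distance at least $\ell/M$ from zero. The only exception is $\omega-\omega'$ for two points of the same cube. By \eqref{covG}, the covariances of $G/v$ on the retained cubes are therefore within $O(1/\ell)$ of those of independent copies of $H(M\omega)$, one for each cube.

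Discretize both fields as in \eqref{disc}. For the copies of $H$ the expected error is also $O(\sqrt L/M)$. Indeed, by the Borell--TIS inequality, the supremum of $|H|+|\nabla H|$ over $O(M^d)$ unit cubes has mean $O(\sqrt L)$. The Gaussian case of Lemma \ref{l3}, with $\epsilon=L^{-2}$, shows that the $d_K$-distance between the two suprema tends to zero.

\emph{One cube.} The real field $U(z,\phi)=\sqrt2\,\Re(e^{i\phi}H(z))$ is stationary with covariance $\cos\phi\cdot R(z)/R(0)$. Moreover $|H(z)|^2>y$ if and only if $\max_\phi U(z,\phi)>u:=\sqrt{2y}$.

We use the following case of \cite[Theorem 7.1]{Pit}. Suppose a smooth centered stationary Gaussian field on $\R^N$ has covariance $1-\frac12t^\top\Sigma t+o(|t|^2)$ with $\Sigma$ positive definite, and has correlation less than one between distinct points of a fixed box $\mathcal E$. Then its maximum over $\mathcal E$ exceeds $u\to\infty$ with probability asymptotic to
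\[
\vol(\mathcal E)\sqrt{\det\Sigma}\,(2\pi)^{-(N+1)/2}u^{N-1}e^{-u^2/2}.
\]
For $U$ we have $N=d+1$ and $\Sigma=\operatorname{diag}(\Lambda,1)$, so this expression equals $\vol(\mathcal E)\psi(y)/(2\pi)$.

Let $p_M$ be the probability that $|H|^2>y$ somewhere on a cube of side $\ell^2-2\ell$. Covering by translates of $[0,1]^d\times[0,\pi]$ gives $p_M\le(1+o(1))\ell^{2d}\psi(y)$.

For a lower bound, fix a small $\epsilon>0$ and use the translates of $[0,1-\epsilon]^d\times[0,2\pi-\epsilon]$ by $\Z^d\times\{0\}$. Correlations between different boxes are at most $\varrho=\sup_{|z|\ge\epsilon}|R(z)|/R(0)<1$. Apply the Borell--TIS inequality to $U(t)+U(t')$ on the product of two boxes. Both boxes contain an exceedance with probability at most $\exp\{-2y/(1+\varrho)+C\sqrt y\}$. There are $M^{o(1)}$ pairs, so these probabilities sum to $o(\psi(y))$. Bonferroni's inequality, followed by $\epsilon\to0$, gives $p_M\sim\ell^{2d}\psi(y)$.

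The number of independent cubes times $p_M$ is asymptotic to
\[
\frac{(2\pi M)^d}{2\cdot k!}\,\psi(b_M+x),
\]
which tends to $e^{-x}$. The probability of no exceedance therefore tends to $\exp(-e^{-x})$.
\end{proof}

\end{document}
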